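\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
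\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bu}{\overline{\mathfrak{u}}}
\newcommand{\bU}{\overline{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Jacquet integrals for induced nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a local field of characteristic $0$, and let $\sigma$ be a finite-length representation of a Levi subgroup. We consider generalized Jacquet integrals on the representations induced from the unramified twists of $\sigma$, for any nilpotent orbit induced from an orbit of maximal dimension attached to $\sigma$, and prove that they are entire in the twisting parameter. For degenerate principal series this extends Wallach's theorem from very nice parabolic subgroups to all parabolic subgroups. We also describe all the generalized Whittaker functionals for such an orbit, at every value of the parameter, in terms of a finite fiber of a moment map. This generalizes the heredity theorem of Rodier.
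\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be the group of points of a connected reductive group over a local field $F$ of characteristic $0$. Let $Q=L\ltimes U$ be a parabolic subgroup, with opposite unipotent radical $\bU$, and let $\sigma$ be a smooth representation of $L$ of finite length. For $\nu\in\fa_\bC^*=X^*(L)\otimes\bC$, denote by $I(\nu)$ the representation of $G$ induced from the twist of $\sigma$ by $\nu$. The representation $\sigma$ determines a closed union $\cV$ of geometric nilpotent orbits of $L$. It is the Zariski closure of the wave front set if $F$ is $p$-adic, and the associated variety of the annihilator if $F$ is archimedean.

Let $f\in\fg$ be nilpotent, and let $\fg=\bigoplus_j\fg_j$ be a good grading for $f$, for example the grading of an $\mathfrak{sl}_2$-triple. Together with a Lagrangian subspace of $\fg_1$, these data define a unipotent subgroup $N$ and a character $\psi_f$ of $N$. The generalized Whittaker functionals on $I(\nu)$ form the space $\Wh(I(\nu))=\Hom_N(I(\nu),\psi_f)$. Our standing assumption is
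\begin{equation}\label{eq:H}
\dim\Ad(G)f\ \ge\ \dim\cV+2\dim U .
\end{equation}
Suppose that the grading comes from a cocharacter of $L/Z_G$, and that $f\in\cV+\fu$. Then \eqref{eq:H} says that the orbit of $f$ is induced, in the sense of \cite{LS79}, from an orbit of maximal dimension in $\cV$. With the Lagrangian chosen as in \S~\ref{ssec:data}, each $\lambda\in\Hom_{N\cap L}(\sigma,\psi_f)$ defines a generalized Jacquet integral
\begin{equation}\label{eq:J}
J(\nu,\lambda)\varphi=\int_{N\cap\bU}\lambda(\varphi(n))\,\psi_f^{-1}(n)\,dn,\qquad\varphi\in I(\nu).
\end{equation}

\begin{theorem}[see Theorems~\ref{thm:padic} and \ref{thm:real}]\label{thm:introentire}
The integral \eqref{eq:J} defines an entire family of functionals $J(\nu,\lambda)\in\Wh(I(\nu))$. More precisely, if $F$ is archimedean, it converges absolutely in a cone and continues holomorphically to $\fa_\bC^*$. If $F$ is $p$-adic, it stabilizes for every $\nu$, and on a standard section it is a regular function on the torus of unramified characters of $L$.
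\end{theorem}

In general the same orbit gives rise to several such integrals. Put
\begin{equation}\label{eq:X}
\cX=\{Qg\in Q\backslash G:\ \Ad(g)f\in\cV+\fu\}.
\end{equation}
Under \eqref{eq:H} this set is finite, and each $x\in\cX$ can be moved to the base point so that the assumptions preceding \eqref{eq:J} hold. Thus $x$ provides a graded nilpotent element $f_x$ of $\fl$, a space $\Wh_x(\sigma)$ of functionals on $\sigma$, and an integral $J_x(\nu,\lambda)$ for $\lambda\in\Wh_x(\sigma)$.

\begin{theorem}[see Theorem~\ref{thm:heredity}]\label{thm:introheredity}
For every $\nu$, the integrals $J_x$ define an injective map
\[
\bigoplus_{x\in\cX}\Wh_x(\sigma)\longrightarrow\Wh(I(\nu)).
\]
It is bijective if $F$ is $p$-adic, or $\sigma$ is a character, or the grading of $\fl$ is good for $f_x$ for each $x\in\cX$. In all cases, every element of $\Wh(I(\nu))$ belongs to an entire family of generalized Whittaker functionals.
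\end{theorem}

In the remaining archimedean cases the proof allows for further functionals, which involve derivatives transversal to the domain of integration.

When $G$ is quasi-split and $f$ is regular, \eqref{eq:H} is automatic and \eqref{eq:J} is the classical Jacquet integral. In this case the two theorems go back to Jacquet \cite{Jac67}, Schiffmann \cite{Sch71}, Rodier \cite{Rod73}, Hashizume \cite{Has79}, Casselman and Shalika \cite{CS80}, Shahidi \cite{Sha81} and Wallach \cite[\S15.4]{Wal92}.

For other orbits the problem of holomorphic continuation has mostly been studied for degenerate principal series, i.e., for finite-dimensional $\sigma$, with $N=\bU$. Karel \cite{Kar79} treated parabolic subgroups of tube type over $p$-adic fields, and the real case was studied by Yamashita \cite{Yam86} and Wallach \cite{Wal88}. The most general result we know of is that of Wallach \cite{Wal06}, who proved holomorphic continuation and a multiplicity one theorem for \emph{very nice} parabolic subgroups of real groups. This notion involves two conditions \cite{BW05,BW07}. First, $Q$ must be nice, that is, the first graded piece of $\fu$ must contain a Richardson element. Second, the moment map of $T^*(Q\backslash G)$ must be birational onto its image.\footnote{A preliminary version of \cite{Wal06} is described in \cite{BW05} as assuming only niceness. The published theorem is for very nice subgroups.} The second condition already fails for the Klingen parabolic subgroup of $\Sp_4$, and the first for the subgroup of type $(2,1,2)$ of $\GL_5$. Our results settle the problem without either condition.

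\begin{corollary}[see Corollary~\ref{cor:degenerate}]\label{cor:intro}
Let $Q$ be any parabolic subgroup, $f\in\fu$ a Richardson element, and $\sigma$ finite-dimensional. Then the Jacquet integrals are entire, and $\dim\Wh(I(\nu))=|\cX|\dim\sigma$ for all $\nu$.
\end{corollary}

Here $\cX$ is the set of rational points in the fiber of the moment map over $f$. Birationality is therefore relevant to uniqueness, but not to holomorphy.

For infinite-dimensional $\sigma$, Theorem~\ref{thm:introentire} includes the $(k,c)$ integrals of \cite{CFGK23}, see \S~\ref{ssec:kc}. It does not include the Bessel integrals of Gomez and Wallach \cite{GW10}, where \eqref{eq:H} is not assumed and the stabilizer of the character is compact. Over $p$-adic fields, M\oe glin and Waldspurger \cite{MW87} expressed the dimensions of the spaces in Theorem~\ref{thm:introheredity} through character expansions. What we add there is the entire family of explicit bases.

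The usual proofs of holomorphy start by showing that a Whittaker functional is determined by its restriction to the open Bruhat cell. This is false when $|\cX|>1$, and the proof of Theorem~\ref{thm:introentire} uses no uniqueness statement. Over $\bR$ we place the integral in a $\fg$-module of distributions with polynomial coefficients. By the equivalence of Skryabin \cite{Skr02}, which extends results of Kostant \cite{Kos78} and Lynch \cite{Lyn79}, this module is generated by its Whittaker vectors. A growth estimate in the style of Bernstein \cite{Ber72} shows that finitely many of them suffice. The outcome is a system of shift equations whose coefficients are polynomial in $\nu$, with no $b$-function. (Shift equations also underlie Wallach's proofs, where they come from tensoring with finite-dimensional representations.) Over $p$-adic fields we use compact open subgroups similar to those of \cite{MW87} to show that large shells contribute nothing to \eqref{eq:J}.

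We set up the notation and study the set $\cX$ in \S~\ref{sec:prelim}. Theorem~\ref{thm:introentire} is proved in \S~\ref{sec:padic} for $p$-adic fields and in \S~\ref{sec:real} for archimedean fields. Theorem~\ref{thm:introheredity} is proved in \S~\ref{sec:heredity}, and \S~\ref{sec:applications} treats degenerate principal series and $(k,c)$ integrals.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{ssec:notation}
Complex groups are regarded as real groups by restriction of scalars, so $F$ is $\bR$ or $p$-adic. We identify algebraic groups with their groups of $F$-points, and use gothic letters for Lie algebras. Fix a nontrivial unitary character $\psi$ of $F$ and a nondegenerate invariant symmetric form $\ip{\cdot}{\cdot}$ on $\fg$. For $F=\bR$, the representation $\sigma$ is a Casselman--Wallach representation, functionals are continuous, and $\cU(\cdot)$ is the complexified enveloping algebra. We assume $\sigma\ne0$ and write $\sigma'$ for the space of functionals on $\sigma$.

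Let $K$ be a maximal compact subgroup in good position relative to $L$, so that $G=QK$. Let $H:G\to\fa$ be the corresponding Harish-Chandra map, and write $\delta_Q=e^{\ip{2\rho}{H}}$ on $Q$. The space $I(\nu)$ consists of the smooth functions $\varphi:G\to\sigma$ such that
\[
\varphi(ulg)=\sigma_\nu(l)\varphi(g),\qquad \sigma_\nu(l)=e^{\ip{\nu+\rho}{H(l)}}\sigma(l),
\]
and $G$ acts by right translation $\pi_\nu$. We also view $\sigma$ as a representation of $Q$. For $\varphi\in I(0)$, the standard section through $\varphi$ is $\varphi_\nu=e^{\ip{\nu}{H}}\varphi$. A family of functionals $\mu_\nu$ on $I(\nu)$ is \emph{entire} if $\mu_\nu(\varphi_\nu)$ is entire for every $\varphi$. Elements of $I(\nu)$ are sections of a bundle over $Q\backslash G$, and supports of sections and functionals are taken in this space.

Let $F$ be $p$-adic. Then $\cV$ is the Zariski closure of the union of the nilpotent orbits occurring in the local character expansion of $\sigma$ \cite[Theorem~16.2]{HC99}. For a lattice $\Lambda\subset\fl$, let $\Lambda^\perp$ be its dual with respect to $\psi(\ip{\cdot}{\cdot})$. Suppose that $\exp\Lambda$ is a group contained in the domain of validity of the expansion, and let $\xi\in\fl$. Then
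\begin{equation}\label{eq:LCE}
\text{if $\sigma|_{\exp\Lambda}$ contains the character $\exp Y\mapsto\psi(\ip{\xi}{Y})$, then }(\xi+\Lambda^\perp)\cap\cV\neq\emptyset .
\end{equation}
Indeed, the multiplicity is the trace of a function whose Fourier transform is supported on $\pm\xi+\Lambda^\perp$, and $\cV$ is a cone.

For $F=\bR$ we identify $\fl_\bC$ with its dual using $d\psi(\ip{\cdot}{\cdot})$, and $\cV$ is the zero set of $\gr\Ann\sigma$, where $\Ann\sigma\subset\cU(\fl)$. In both cases $\cV$ is a finite union of geometric nilpotent orbits.

\subsection{Generalized Whittaker functionals}\label{ssec:whittaker}
Let $\gamma$ be an $F$-cocharacter of the adjoint group, with weight spaces $\fg_j$. The grading is \emph{good} for $f$ if $f\in\fg_{-2}$ and the centralizer $\fg^f$ lies in $\fg_{\le0}$ (see \cite{EK05}). For a graded subspace $\mathfrak h$ we write $\mathfrak h_j$, $\mathfrak h_{\ge j}$, etc., and $\wt(\mathfrak h)$ denotes its multiset of weights. Let $P=G_0\ltimes V$ be the parabolic subgroup with Lie algebra $\fg_{\geq0}$, so $V=\exp\fg_{\ge1}$, and put $N_0=\exp\fg_{\ge2}$.

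The form $\omega(X,Y)=\ip{f}{[X,Y]}$ has radical $\fg^f$ and pairs $\fg_j$ with $\fg_{2-j}$. In particular it is symplectic on $\fg_1$. For a Lagrangian $\fm\subset\fg_1$ put
\[
\fn=\fm\oplus\fg_{\ge2},\qquad N=\exp\fn,\qquad\psi_f(\exp Y)=\psi(\ip{f}{Y}).
\]

We recall why the choice of $\fm$ is immaterial (cf. \cite[\S2]{GGS17}). Let $\mu\in\Hom_N(I(\nu),\psi_f)$ and consider the function $Z\mapsto\mu(\pi_\nu(\exp Z)\varphi)$ on a complement of $\fm$ in $\fg_1$. Translating $\varphi$ by $\exp Y$, $Y\in\fm$, multiplies it by $\psi(\omega(Z,Y))$. For $p$-adic $F$ this bounds its support in terms of the stabilizer of $\varphi$. For $F=\bR$, differentiation in $Y$ turns moderate growth into rapid decay. Hence it is a Schwartz--Bruhat function. If $N'$ is defined by another Lagrangian, then by Fourier inversion
\[
\mu\mapsto\Big(\varphi\mapsto\int_{N\cap N'\backslash N'}\mu(\pi_\nu(n)\varphi)\,\psi_f^{-1}(n)\,dn\Big)
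\]
is an isomorphism onto $\Hom_{N'}(I(\nu),\psi_f)$, whose inverse has the same form. The estimates are locally uniform in $\nu$, so entire families are preserved. Vanishing on a given $V$-stable open subset of $Q\backslash G$ is preserved as well. We use these isomorphisms to identify each of the spaces with a fixed one, $\Wh(I(\nu))$.

\subsection{The Jacquet data}\label{ssec:data}
From now on the grading is good for $f$, and \eqref{eq:H} holds.

\begin{lemma}\label{lem:finite}
The set $\cX$ of \eqref{eq:X} is finite, and its points are fixed by $\gamma$. Suppose that $f\in\cV+\fu$, let $f_L$ be the component of $f$ in $\fl$, and let $\fz$ be the centralizer of $f_L$ in $\fl$. Then the geometric orbit of $f_L$ is open in $\cV$, we have $\fg^f\subset\fq$, and the $\omega$-orthogonal complement of $\fq$ is $\fr:=\fz\oplus\fu$.
\end{lemma}

\begin{proof}
Assume $f\in\cV+\fu$. Since $[\fq,f]\subset[\fl,f_L]+\fu$,
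\[
\dim[\fg,f]\le\dim\fg/\fq+\dim[\fq,f]\le2\dim\fu+\dim[\fl,f_L]\le2\dim\fu+\dim\cV .
\]
By \eqref{eq:H} all three inequalities are equalities. They give, in order, $\fg^f\subset\fq$, $[\fq,f]=[\fl,f_L]+\fu$, and the openness of the orbit of $f_L$. An element $X$ is $\omega$-orthogonal to $\fq$ if and only if $[X,f]\in\fu$. Since $\fu\subset[\fq,f]$ and $\fg^f\subset\fq$, this forces $X\in\fq$, and then it means that $X\in\fr$.

The same computation applies over $\overline F$ to every conjugate of $f$ in $\cV+\fu$. The $Q$-orbit of such a conjugate has dimension $\dim(\cV+\fu)$, so there are finitely many of these orbits. Thus $\cX(\overline F)$ is a finite union of orbits of the centralizer of $f$, and each of them is finite by the inclusion of centralizers just proved. Finally, $\gamma$ rescales $f$ and $\cV+\fu$ is a cone. Hence the connected group $\gamma(\mathbb G_m)$ preserves the finite set $\cX(\overline F)$, and fixes it pointwise.
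\end{proof}

If $y\in Q\backslash G$ is fixed by $\gamma$, then $\gamma$ takes values in a Levi subgroup of the stabilizer of $y$ in the adjoint group. We can therefore write $y=Qg$ so that $\Ad(g)\gamma$ takes values in $L/Z_G$. Replacing $(\gamma,f)$ by its conjugate under $g$ will be called \emph{moving $y$ to the base point}. After this $\fl$, $\fu$ and $\bu$ are graded. Functionals are transported back by composing with $\pi_\nu(g)$.

Let $x\in\cX$ and move it to the base point. The element $f_x$ of the introduction is then $f_L$. Choose a maximal isotropic subspace $\fb$ of $\fl_1$. It contains the radical $\fz_1$ of $\omega|_{\fl_1}$. By Lemma~\ref{lem:finite}, $\fq_1$ is coisotropic in $\fg_1$ with orthogonal complement $\fr_1=\fz_1\oplus\fu_1$. Hence $\fm=\fb\oplus\fu_1$ is Lagrangian, and we always use this Lagrangian at $x$. Then
\[
\fn=\fu_{\ge1}\oplus\fn_L\oplus\fn^-,\qquad\fn_L=\fb\oplus\fl_{\ge2},\qquad\fn^-=\bu_{\ge2}.
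\]
Let $N_L$ and $N^-$ be the corresponding groups. The character $\psi_f$ is trivial on $N\cap U$, and the orbit $xN$ is isomorphic to $N^-=N\cap\bU$. Put
\[
\Wh_x(\sigma)=\Hom_{N_L}(\sigma,\psi_f),\qquad d=\dim\fn,\qquad d_L=\dim\fn_L/\fz_{\ge1}.
\]
The form $\omega$ pairs $\fg/\fq$ perfectly with $\fr/\fg^f$, so $\dim\fr_j=\dim\bu_{2-j}$ for $j\ge1$. Consequently
\begin{equation}\label{eq:weights}
\wt(\fn)=\{\max(j,2-j):j\in\wt(\bu)\}\ \sqcup\ \wt(\fn_L/\fz_{\ge1}).
\end{equation}

\begin{lemma}\label{lem:slice}
Let $V_L=\exp\fl_{\ge1}$, and let $\fn_L^\perp$ be the orthogonal complement of $\fn_L$ in $\fl$ with respect to $\ip{\cdot}{\cdot}$. Over $\overline F$,
\[
\cV\cap(f_L+\fl_{\ge-1})=\Ad(V_L)f_L,\qquad\dim\big(\cV\cap(f_L+\fn_L^\perp)\big)\le d_L .
\]
\end{lemma}

\begin{proof}
The action $\xi\mapsto s^2\Ad(\gamma(s))\xi$ preserves both intersections and the orbit $\Ad(V_L)f_L$, and contracts them to $f_L$. It is thus enough to argue near $f_L$, where $\cV$ is smooth with tangent space $[\fl,f_L]$. The Zariski tangent space of the first intersection lies in $[\fl,f_L]\cap\fl_{\ge-1}=[\fl_{\ge1},f_L]$. This is the tangent space of the orbit, which is contained in the intersection, so the two sets agree near $f_L$. The tangent space of the second intersection lies in $[\fl,f_L]\cap\fn_L^\perp$. Since $\fb$ is maximal isotropic, this space is $[\fn_L,f_L]$, of dimension $d_L$.
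\end{proof}

\section{Jacquet integrals over $p$-adic fields}\label{sec:padic}

In this section $F$ is $p$-adic. A multiple of $\gamma$ lifts to $G$, so there are $t\in G$ and $a\in F^\times$ with $|a|<1$ such that $\Ad(t)=a^{2j}$ on $\fg_j$. When $\gamma$ takes values in $L/Z_G$, we have $t\in L$.

We use two standard facts. First, if $\Lambda=\Lambda'\oplus\Lambda''$ is a lattice in $\fg$ or $\fl$ and $|b|$ is small, then $\exp(b\Lambda)$ is a group, equal to $\exp(b\Lambda')\exp(b\Lambda'')$. Second, let $\theta$ be a character of this group, and assume that $\exp(b\Lambda')$ is a subgroup. If $\exp(b\Lambda'')$ fixes a vector and lies in $\ker\theta$, then the averages of this vector against $\theta^{-1}$ over $\exp(b\Lambda)$ and over $\exp(b\Lambda')$ coincide.

Fix $\varphi\in I(0)$ and a small graded lattice $\Lambda\subset\fg$ such that $\exp\Lambda\subset K$ fixes $\varphi$. For large $m$ put
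\[
K_m=\exp(a^{3m}\Lambda),\qquad C_m=t^{-m}(K_m\cap N_0)t^m,
\]
and let $e_m$ denote averaging over $C_m\subset N_0$ against $\psi_f^{-1}$.

\begin{lemma}\label{lem:concentration}
Let $\Sigma\subset Q\backslash G$ be compact and disjoint from $\cX$. There is $m_0$ such that $e_m\varphi_\nu$ vanishes on $\Sigma t^m$ for all $m\ge m_0$ and all $\nu$.
\end{lemma}

\begin{proof}
By the Campbell--Hausdorff formula, $\theta_m(\exp Y)=\psi(a^{-4m}\ip{f}{Y})$ is a character of $K_m$ for large $m$. The section $\varphi'=\pi_\nu(t^m)e_m\varphi_\nu$ is the average of $\pi_\nu(t^m)\varphi_\nu$ over $K_m\cap N_0$ against $\theta_m^{-1}$. The set $\exp(a^{3m}\Lambda_{\le1})$ lies in $\ker\theta_m$, and it fixes $\pi_\nu(t^m)\varphi_\nu$ because $a^{3m}\Lambda_{\le1}\subset\Ad(t^m)\Lambda$. Hence $K_m$ acts on $\varphi'$ by $\theta_m$.

Choose lattices $\Lambda_L\subset\fl$ and $\Lambda_U\subset\fu$ which are contained in $\Ad(k)\Lambda$ for all $k\in K$. Suppose that $k\in K$ and $\varphi'(k)\ne0$, and write $\Ad(k)f=\xi_{\bu}+\xi_\fl+\xi_\fu$. Then
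\[
\sigma(\exp Y)\varphi'(k)=\psi\big(a^{-4m}\ip{\Ad(k)f}{Y}\big)\varphi'(k),\qquad Y\in a^{3m}(\Lambda_L\oplus\Lambda_U).
\]
Since $U$ acts trivially, $\xi_{\bu}=O(|a|^m)$. By \eqref{eq:LCE}, $\xi_\fl+a^m\Lambda_L^\perp$ meets $\cV$. The distance from $\Ad(k)f$ to $\cV(F)+\fu$ is therefore $O(|a|^m)$, uniformly in $k$ and $\nu$. On the compact set $\{k\in K:Qk\in\Sigma\}$ this distance has a positive lower bound. Thus $\varphi'$ vanishes on $\Sigma$ for large $m$.
\end{proof}

\begin{theorem}\label{thm:padic}
Let $x\in\cX$ be the base point and $\lambda\in\Wh_x(\sigma)$. For $\varphi\in I(0)$ and a compact open neighborhood $B$ of $1$ in $N^-$, the integral
\[
\int_{t^{-m}Bt^m}\lambda(\varphi_\nu(n))\,\psi_f^{-1}(n)\,dn
\]
is independent of $m$ for $m\ge m_0$, where $m_0$ does not depend on $\nu$. Its stable value $J_x(\nu,\lambda)\varphi_\nu$ does not depend on $B$, and is a regular function of the unramified character $e^{\ip{\nu}{H}}$ of $L$. Moreover, $J_x(\nu,\lambda)\in\Wh(I(\nu))$.
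\end{theorem}

\begin{proof}
The function $\lambda(\varphi_\nu(n))\psi_f^{-1}(n)$ on $N$ is left $(N\cap Q)$-invariant, so it defines a function $\Phi$ on $xN$. If we view $B$ as a subset of $xN$, the integral is $\int_{Bt^m}\Phi$. Replacing $\varphi_\nu$ by $e_m\varphi_\nu$ replaces $\Phi$ by its average over $C_m$.

Let $\Sigma$ be a compact open subset of $xN$ which does not contain $x$. It is disjoint from $\cX$, because $x$ is the only $\gamma$-fixed point of $xN$. For large $m$ it is stable under $K_m\cap N_0$, so that $\Sigma t^m$ is stable under $C_m$. By Lemma~\ref{lem:concentration}, $\int_{\Sigma t^m}\Phi=0$ for large $m$ and all $\nu$.

Let $B'$ be another compact open neighborhood of $x$. Taking $\Sigma=B\setminus B'$ and $\Sigma=B'\setminus B$, we see that the integrals over $Bt^m$ and $B't^m$ agree for large $m$. The case $B'=Bt$ is the stabilization. Regularity follows because the stable value is an integral over a fixed compact set. Finally, for $n\in N$ we have $t^mnt^{-m}\to1$, so $Bt^mn=Bt^m$ for large $m$. This gives the equivariance.
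\end{proof}

\begin{remark}\label{rem:stable}
The sets $t^{-m}Bt^m$ exhaust $N^-$, so $J_x(\nu,\lambda)\varphi$ equals \eqref{eq:J} whenever the latter converges absolutely. We neither use nor prove absolute convergence for general $\sigma$ over $p$-adic fields.
\end{remark}

\section{Jacquet integrals over archimedean fields}\label{sec:real}

In this section $F=\bR$, and $x\in\cX$ is the base point. Spaces of functionals are regarded as right modules, by composition. Let $\chi=d\psi_f$, and for $Y\in\fn$ put $Y'=Y-\chi(Y)$. The Kazhdan filtration $F_k$ of $\cU(\fg)$ or $\cU(\fl)$ assigns degree $2-j$ to elements of weight $j$ (see, e.g., \cite{GG02}). It satisfies $[F_k,F_l]\subset F_{k+l-2}$, and the associated graded algebra is the symmetric algebra. The ideal $\Ann\sigma$ is a sum of weight spaces, so its associated graded ideal is the same for this filtration and for the standard one.

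\subsection{Whittaker vectors}\label{ssec:skryabin}
Let $Y_1,\dots,Y_d$ be a homogeneous basis of $\fn$, with weights $w_i\ge1$. Since $\fn\cap\fg^f=0$, there are $X_i\in\fg_{2-w_i}$ with $\omega(X_i,Y_j)=\delta_{ij}$. For a multi-index $\alpha$ put $|\alpha|=\sum\alpha_iw_i$, and let $X^\alpha$ and $Y'^\alpha$ be the ordered monomials. Let $p(k)$ be the number of $\alpha$ with $|\alpha|\le k$. It is asymptotic to a positive multiple of $k^d$.

For a right $\cU(\fg)$-module $E$, let $E^{(k)}$ be the subspace annihilated by all the products of the $Y_i'$ of total weight greater than $k$, and put $\Wh(E)=E^{(0)}$. The $Y_i'$ satisfy the same commutation relations as the $Y_i$, so it suffices to consider ordered products. The next lemma is a form of Skryabin's theorem \cite{Skr02}. We include the proof for convenience.

\begin{lemma}\label{lem:skryabin}
The map $(v_\alpha)\mapsto\sum v_\alpha X^\alpha$ is a bijection $\bigoplus_{|\alpha|\le k}\Wh(E)\to E^{(k)}$.
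\end{lemma}

\begin{proof}
Let $v\in\Wh(E)$. For $u\in\cU(\fg)$ we have $vuY_i'=v[u,Y_i]$. Hence $vX^\alpha Y'^\beta=vu_{\alpha\beta}$ for an iterated commutator $u_{\alpha\beta}\in F_{|\alpha|-|\beta|}$. Ordering monomials by decreasing weight, we see that $F_{-1}$ annihilates $v$, and that an element of $F_0$ acts on $v$ by the value of its symbol at $f$. Thus $vX^\alpha Y'^\beta=0$ for $|\beta|>|\alpha|$, and $vX^\alpha Y'^\beta=c_{\alpha\beta}v$ for $|\beta|=|\alpha|$. Here $c_{\alpha\beta}$ is the derivative along $Y^\beta$, at the identity of $N$, of the monomial $\xi^\alpha$ in the functions $\xi_i(n)=d\psi(\ip{f}{\Ad(n^{-1})X_i})$.

The $\xi_i$ are homogeneous polynomials of weights $w_i$ with independent differentials at the identity. So the $\xi^\alpha$ with $|\alpha|=k$ form a basis of the polynomials of weight $k$ on $N$, and the matrix $(c_{\alpha\beta})_{|\alpha|=|\beta|=k}$ is invertible. If $e\in E^{(k)}$ and $|\beta|=k$, then $eY'^\beta\in\Wh(E)$. Therefore there are unique $v_\alpha\in\Wh(E)$, $|\alpha|=k$, with $e-\sum v_\alpha X^\alpha\in E^{(k-1)}$. Since $E^{(-1)}=0$, the lemma follows by induction.
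\end{proof}

Call a $\cU(\fl)$-submodule $M\subset\sigma'$ \emph{small} if it is generated by a finite-dimensional $\fn_L$-stable subspace $M^\circ$ on which the operators $Y'$, $Y\in\fn_L$, are nilpotent. For example, any $\lambda\in\Wh_x(\sigma)$ generates a small module. Define $M^{\circ(i)}$ as above, using $\fn_L$, and put $M_k=\sum_iM^{\circ(i)}F_{k-i}\cU(\fl)$.

\begin{lemma}\label{lem:growth}
We have $M_k\fl_j\subset M_{k+2-j}$, and $M_kY'\subset M_{k-w}$ for $Y\in\fn_L$ of weight $w$. Moreover, $M_k=0$ for $k<0$, and $\dim M_k=O(k^{d_L})$.
\end{lemma}

\begin{proof}
The first inclusion is clear, and the second follows from $\lambda uY'=\lambda Y'u+\lambda[u,Y]$. A graded complement of $\fn_L$ in $\fl$ has positive Kazhdan degrees. By the Poincar\'e--Birkhoff--Witt theorem, $M_k$ is spanned by the elements $\lambda u$ with $\lambda\in M^{\circ(i)}$, $i\ge0$, and $u$ a monomial of degree at most $k-i$ in this complement. Thus $M_k$ is finite-dimensional, and zero for $k<0$.

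By the second inclusion, the symbols of the $Y'$ annihilate $\gr M$. Hence $\gr M$ is a finitely generated graded module over the positively graded polynomial ring $\bC[f_L+\fn_L^\perp]$. It is also annihilated by $\gr\Ann\sigma$, so its support has dimension at most $d_L$ by Lemma~\ref{lem:slice}. This gives the bound.
\end{proof}

\subsection{A module of distributions}\label{ssec:module}
Identify the open cell $Q\backslash Q\bU$ with $\bu$ by the exponential map. Fix a homogeneous basis $(b_i)$ of $\bu$, with weights $j_i$. Denote the corresponding coordinate by $y_i$ if $j_i\le1$ and by $z_i$ if $j_i\ge2$, so that $xN=\{y=0\}$. Let $\cA$ be the algebra of differential operators on $\bu$ with polynomial coefficients, and put $\partial'_{z_i}=\partial_{z_i}-\chi(b_i)$. For $\lambda\in\sigma'$ define a functional on $C_c^\infty(\bu,\sigma)$ by
\[
T_\lambda(\varphi)=\int_{N^-}\lambda(\varphi(n))\,\psi_f^{-1}(n)\,dn .
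\]
It is annihilated by the $y_i$ and the $\partial_{z_i}'$.

Let $M$ be small, and let $E=E(M)$ be the span of the functionals $T_\lambda D$ with $\lambda\in M$ and $D\in\cA$. It is a right $\cA\otimes\cU(\fl)$-module, and each of its elements is uniquely a finite sum $\sum T_{\lambda_{\alpha\beta}}z^\alpha\partial_y^\beta$ with $\lambda_{\alpha\beta}\in M$. Extend the Kazhdan degree to $\cA\otimes\cU(\fl)$ by giving the $i$-th coordinate the degree $j_i$, and the $i$-th derivative the degree $2-j_i$. Let $E_k$ be spanned by the $T_\lambda z^\alpha\partial_y^\beta$ with $\lambda\in M_i$ and $i+\deg(z^\alpha\partial_y^\beta)\le k$. The variables $z_i$ and $\partial_{y_i}$ have the positive degrees $\max(j_i,2-j_i)$. By Lemma~\ref{lem:growth} and \eqref{eq:weights},
\begin{equation}\label{eq:Egrowth}
E_k=0\quad(k<0),\qquad\dim E_k=O(k^d).
\end{equation}
An operator of degree $m$ maps $E_k$ to $E_{k+m}$. For the operators
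\begin{equation}\label{eq:special}
y_i,\qquad\partial'_{z_i},\qquad Y'\ \ (Y\in\fn_L\text{ homogeneous})
\end{equation}
we have the better bound $E_{k+m-2}$. Indeed, $y_i$ removes a factor $\partial_{y_i}$, the operator $\partial_{z_i}'$ removes a factor $z_i$, and $Y'$ is covered by Lemma~\ref{lem:growth}.

For $X\in\fg$ and $n\in\bU$, write $\Ad(n)X=X_{\bu}+X_\fl+X_\fu$. Then
\begin{equation}\label{eq:action}
(\pi_\nu(X)\varphi)(n)=\frac{d}{ds}\varphi\big(\exp(sX_{\bu})n\big)\Big|_{s=0}+\sigma_\nu(X_\fl)\varphi(n).
\end{equation}
This is an element of $\cA\otimes\cU(\fl)$ which depends polynomially on $\nu$. Let $R$ be the ring of polynomials on $\fa_\bC^*$. We obtain an $R$-linear right action of $\fg$ on $E_R=E\otimes R$. Its specialization at $\nu$ is denoted $E(\nu)$.

\begin{lemma}\label{lem:degrees}
We have $(E_k\otimes R)\fg_j\subset E_{k+2-j}\otimes R$ and $E_k\otimes R\subset E_R^{(k)}$.
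\end{lemma}

\begin{proof}
Formula \eqref{eq:action} is homogeneous with respect to $\gamma$. For $X\in\fg_j$, the coefficient of the $i$-th derivative is a polynomial of degree $j_i-j$, and the component of $X_\fl$ in $\fl_w$ is a polynomial of degree $w-j$. The parameter $\nu$ enters only for $w=0$. Hence $\pi_\nu(X)$ has degree at most $2-j$, which is the first assertion.

Let $Y\in\fn$ have weight $w$. For $n\in N^-$ we have $\Ad(n)Y\in\fn$, so that $Y_{\bu}\in\fn^-$, $Y_\fl\in\fn_L$ and $\chi(Y)=\chi(Y_{\bu})+\chi(Y_\fl)$. Thus the vector field in \eqref{eq:action} is tangent to $N^-$, and there it sends the homomorphism $\sum\chi(b_i)z_i$ to $\chi(Y_{\bu})$. It follows that
\[
\pi_\nu(Y)-\chi(Y)=\sum_ia_i(z)\,\partial'_{z_i}+\sum_la_l^L(z)\,Z_l'+\sum_iy_iD_i,
\]
where $(Z_l)$ is a homogeneous basis of $\fn_L$, the $a_i$ and $a_l^L$ are polynomials, $D_i\in\cA\otimes\cU(\fl)\otimes R$, and every term has degree at most $2-w$. Each term contains one of the operators \eqref{eq:special}, so $Y'$ maps $E_k\otimes R$ to $E_{k-w}\otimes R$. The second assertion now follows from $E_{-1}=0$.
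\end{proof}

In particular $T_\lambda\in\Wh(E_R)$ for $\lambda\in M\cap\Wh_x(\sigma)$, as we see by including $\lambda$ in $M^\circ$. By Lemmas~\ref{lem:skryabin} and \ref{lem:degrees},
\begin{equation}\label{eq:free}
E_R=\bigoplus_\alpha\Wh(E_R)X^\alpha .
\end{equation}

\begin{proposition}\label{prop:finite}
The $R$-module $\Wh(E_R)$ is finitely generated and projective, and for every $\nu$ its specialization is $\Wh(E(\nu))$. In addition:
\begin{enumerate}
\item If $\sigma$ is finite-dimensional and $M=\sigma'$, then $\dim\Wh(E(\nu))=\dim\sigma$.
\item If the grading of $\fl$ is good for $f_L$, then $\Wh(E(\nu))=\{T_\lambda:\lambda\in M\cap\Wh_x(\sigma)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $T_1,\dots,T_r\in\Wh(E_R)$ are independent over $R$, and choose $k_0$ such that they lie in $E_{k_0}\otimes R$. The $T_iX^\alpha$ with $|\alpha|\le k$ are independent by Lemma~\ref{lem:skryabin}, and lie in $E_{k+k_0}\otimes R$. Hence $rp(k)\le\dim E_{k+k_0}$, and \eqref{eq:Egrowth} bounds $r$ independently of $k_0$.

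Take $r$ maximal. Since $E_R/(E_{k_0}\otimes R)$ is torsion free, $\Wh(E_R)\subset E_{k_0}\otimes R$, so $\Wh(E_R)$ is finitely generated. By \eqref{eq:free} it is a direct summand of a free module. Specializing \eqref{eq:free} at $\nu$ and comparing with Lemma~\ref{lem:skryabin} for $E(\nu)$, we find that its specialization is $\Wh(E(\nu))$. By Lemma~\ref{lem:degrees} we also have $\dim E_k\le rp(k)$. Therefore
\[
\dim\Wh(E(\nu))=r=\lim_{k\to\infty}\dim E_k/p(k).
\]

If $\sigma$ is finite-dimensional, then $\cV=0$, $f_L=0$, $d_L=0$, and $\sigma'$ is small. By \eqref{eq:weights} the limit is $\dim\sigma$.

In case (2), $\fz_{\ge1}=0$ and Lemma~\ref{lem:skryabin} applies to $\fl$. Since $M_k\subset M^{(k)}$, the space $\Wh(M)=M\cap\Wh_x(\sigma)$ generates $M$. It is finite-dimensional by Lemma~\ref{lem:growth} and the counting argument above. The inclusion $M_k\subset M^{(k)}$, Lemma~\ref{lem:skryabin} for $\fl$, and \eqref{eq:weights} give $\dim E_k\le p(k)\dim\Wh(M)$. So $r\le\dim\Wh(M)$, and the $T_\lambda$ exhaust $\Wh(E(\nu))$.
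\end{proof}

\subsection{The shift equation}\label{ssec:shift}
Let $v_0$ be a unit vector spanning $\bigwedge^{\dim\fu}\fu$, for a $K$-invariant Euclidean norm on $\bigwedge^{\dim\fu}\fg$, and put
\[
\Delta(g)=\|\Ad(g^{-1})v_0\|^2=e^{-4\ip{\rho}{H(g)}}.
\]
The restriction of $\Delta$ to $\bU$ is a polynomial. The orbit map $n\mapsto\Ad(n^{-1})v_0$ is a closed embedding of $\bU$, because the stabilizer is trivial and orbits of unipotent groups on affine varieties are closed. Hence $\Delta(\exp Z)\ge c(1+|Z|)^\epsilon$ on $\bu$, for some $c,\epsilon>0$.

For $s\in\bR$, let $\cC_s$ be the set of $\nu$ such that $\Re\nu-s\rho$ is strictly dominant with respect to $U$. These sets are open and convex, $\cC_{s-4}=\cC_s-4\rho\supset\cC_s$, and their union is $\fa_\bC^*$. A dominant linear form is nonpositive on $H(\bU)$, so
\begin{equation}\label{eq:decay}
|e^{\ip{\nu}{H(n)}}|\le\Delta(n)^{-s/4},\qquad n\in\bU,\ \nu\in\cC_s .
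\end{equation}

\begin{lemma}\label{lem:convergence}
Let $T\in E_R$ and $u\in\cU(\fg)$. For large $s$ and $\nu\in\cC_s$, the integral defining $T(\nu)$ converges absolutely on $I(\nu)$. It defines a functional $T^\natural(\nu)$ which is holomorphic in $\nu$, and $(Tu)^\natural(\nu)=T^\natural(\nu)\circ\pi_\nu(u)$.
\end{lemma}

\begin{proof}
Every $D\in\cA$ is a combination of operators from $\pi_\nu(\cU(\bu))$ with polynomial coefficients. In the compact picture $\pi_\nu(\cU(\fg))$ acts by continuous operators which are polynomial in $\nu$. By the moderate growth of $\sigma$ and \eqref{eq:decay}, for $\lambda\in\sigma'$ there are $A$ and a continuous seminorm $\|\cdot\|$ on $I(0)$, independent of $s$, such that
\[
|\lambda(D\varphi_\nu(\exp Z))|\le(1+|\nu|)^A(1+|Z|)^A\Delta(\exp Z)^{-s/4}\|\varphi\|,\qquad\nu\in\cC_s .
\]
This proves convergence, continuity and holomorphy for large $s$.

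For the last assertion we may take $u=X\in\fg$. Let $\eta\in C_c^\infty(\bu)$ equal $1$ near $0$, and put $\eta_\delta(Z)=\eta(\delta Z)$. The identity holds for the compactly supported section $\eta_\delta\varphi_\nu$. As $\delta\to0$, the derivatives of $\eta_\delta$ stay bounded and tend to $0$ pointwise. For large $s$ we can pass to the limit by dominated convergence.
\end{proof}

\begin{theorem}\label{thm:real}
Let $M$ be small and $T\in\Wh(E_R)$. Then $T^\natural(\nu)$ continues to an entire family of functionals in $\Wh(I(\nu))$. For every $\nu$, this functional is supported on the closure of $xN$, and its restriction to the open cell is $T(\nu)$. In particular $J_x(\nu,\lambda)=T_\lambda^\natural(\nu)$ is entire for all $\lambda\in\Wh_x(\sigma)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:finite} it is enough to consider a finite set of generators $T_1,\dots,T_l$ of $\Wh(E_R)$. Since $\Delta\in\cA$, the family $\nu\mapsto T_i(\nu-4\rho)\Delta$ belongs to $E_R$. By \eqref{eq:free} there are $u_{ij}\in\cU(\fg)\otimes R$ such that
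\[
T_i(\nu-4\rho)\Delta=\sum_jT_j(\nu)\,\pi_\nu(u_{ij}(\nu)).
\]
We have $\varphi_{\nu-4\rho}=\Delta\varphi_\nu$. By Lemma~\ref{lem:convergence}, for a sufficiently large $s$ and all $\nu\in\cC_s$,
\begin{equation}\label{eq:shift}
T_i^\natural(\nu-4\rho)\,\varphi_{\nu-4\rho}=\sum_jT_j^\natural(\nu)\big(\pi_\nu(u_{ij}(\nu))\varphi_\nu\big).
\end{equation}
The argument of $T_j^\natural(\nu)$ is a finite sum of standard sections with polynomial coefficients, and these sections depend continuously on $\varphi$.

Suppose that all the $T_j^\natural$ have been continued holomorphically to $\cC_{s'}$, $s'\le s$. Then the right-hand side of \eqref{eq:shift} is a holomorphic family of continuous functionals on $\cC_{s'}$, and it continues all the $T_i^\natural$ to $\cC_{s'-4}$. By induction they are entire. The equivariance, the support and the restriction to the open cell are as stated for $\nu\in\cC_s$, hence for all $\nu$.
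\end{proof}

\section{Heredity}\label{sec:heredity}

We return to an arbitrary $F$. Our first goal is to show that a generalized Whittaker functional is controlled by its behavior along the orbits $xN$, $x\in\cX$.

\subsection{Two auxiliary results}\label{ssec:aux}
The first result is needed only when $\fg_1\ne0$.

\begin{lemma}\label{lem:radical}
Let $x\in\cX$ be the base point.
\begin{enumerate}
\item Let $F=\bR$, and let $\mathcal I$ be the right ideal of $\cU(\fl)$ generated by $\Ann\sigma$ and the elements $W'$, $W\in\fl_{\ge2}$. Then $\fz_1$ has a basis of elements $Y$ such that $Y^k\in\mathcal I$ for large $k$.
\item Let $F$ be $p$-adic and $f'\in\fl_{-1}$. If a nonzero $\lambda\in\sigma'$ satisfies $\lambda\circ\sigma(\exp Y)=\psi(\ip{f_L+f'}{Y})\lambda$ for all $Y\in\fz_1\oplus\fl_{\ge2}$, then $\ip{f'}{\fz_1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the ideal $\mathcal I$ is stable under $\ad\fl_{\ge1}$. The Kazhdan filtration of $\mathcal M=\cU(\fl)/\mathcal I$ vanishes in negative degrees. By Lemma~\ref{lem:slice}, the zero set of the $V_L$-stable ideal $\gr\mathcal I$ is empty or a single $V_L$-orbit. Filter $\gr\mathcal M$ by the powers of its nilradical. The finitely many quotients are spaces of sections of homogeneous vector bundles on this orbit, so their invariants are finite-dimensional. The symbol of an $\ad\fl_{\ge1}$-invariant element of $\mathcal M$ is invariant. Hence the invariants in $\mathcal M$ are finite-dimensional.

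For $Y\in\fz_1$ the image of $Y^k$ in $\mathcal M$ is invariant, because $[\fl_{\ge1},Y]$ lies in the ideal $\fl_{\ge2}\cap\ker\chi$ of $\fl_{\ge1}$. Complete $f_L$ to an $\mathfrak{sl}_2$-triple with neutral element $h\in\fl_0$, taking $h=0$ if $f_L=0$. The derivation which equals $j-\ad h$ on $\fl_j$ is semisimple and preserves $\mathcal I$, and its eigenvalues on $\fz_1$ are positive integers. If $Y\in\fz_1$ is an eigenvector, the powers $Y^k$ have distinct eigenvalues. So almost all of them vanish in $\mathcal M$.

For (2), assume that $\ip{f'}{\fz_1}\ne0$, and take $v$ with $\lambda(v)\ne0$. Choose a lattice $\Lambda_\fz\subset\fz_1$ on which $\psi(\ip{f'}{\cdot})$ is nontrivial. Choose a graded lattice $\Lambda'$ in a graded complement of $\fz_1$ in $\fl$, so small that $\exp\Lambda'$ fixes $v$, and $\psi$ is trivial on $\ip{f'}{\Lambda'}$ and on $\frac12\omega(\Lambda',\Lambda')$. Put $\Lambda=\Lambda_\fz\oplus\Lambda'$ and $b=a^{2m}$, in the notation of \S~\ref{sec:padic}. Since $\omega(\fz_1,\fl)=0$, the Campbell--Hausdorff formula shows that
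\[
\theta(\exp Y)=\psi(\ip{b^{-2}f_L+b^{-1}f'}{Y})
\]
is a character of $\exp(b\Lambda)$ for large $m$. The set $\exp(b\Lambda'_{\le1})$ lies in $\ker\theta$ and fixes $\sigma(t^m)v$. The functional $\lambda\circ\sigma(t^{-m})$ transforms by $\theta$ under $\exp(b(\Lambda_\fz\oplus\Lambda'_{\ge2}))$. Hence it takes the value $\lambda(v)$ on the $\theta$-isotypic component of $\sigma(t^m)v$, and $\theta$ occurs in $\sigma$.

By \eqref{eq:LCE} there are $\eta_m\in\Lambda^\perp$ with $f_L+a^{2m}(f'+\eta_m)\in\cV$. If $\eta\in\Lambda^\perp$ is a limit point of the $\eta_m$, then $f'+\eta$ lies in the tangent space $[\fl,f_L]$ of $\cV$, which is orthogonal to $\fz$. So $\psi(\ip{f'}{\cdot})$ is trivial on $\Lambda_\fz$, a contradiction.
\end{proof}

The second result is an instance of Bruhat's method of transversal symbols, see \cite{KV96}.

\begin{lemma}\label{lem:bruhat}
Let $F=\bR$, assume that $\gamma$ takes values in $L/Z_G$, and let $(A,\mathfrak e)$ be $(P,\fg_{\ge2})$ or $(V,\fn)$. Let $h_0\in A$, and let $\mu$ be an $(\mathfrak e,\chi)$-equivariant functional on the sections supported near $Qh_0$. Assume that $Qh_0\in\supp\mu\subset Q\backslash QA$. Then for every neighborhood $\Omega$ of $h_0$ in $A$ there are an open $\Omega'\subset\Omega$ and a nonzero functional $T$ on $C_c^\infty(\Omega',\sigma)$ such that
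\begin{equation}\label{eq:bruhat}
T(\sigma(Y)\Phi)=T(c_Y\Phi),\qquad c_Y(h)=\chi(\Ad(h^{-1})Y),\qquad\forall Y\in\mathfrak e\cap\fq .
\end{equation}
Consequently, a smooth function on $A$ which annihilates all the solutions of \eqref{eq:bruhat} vanishes at $h_0$.
\end{lemma}

\begin{proof}
Near $Qh_0$ the functional $\mu$ has finite order. Let $k$ be maximal such that $\mu$ is nonzero on the sections vanishing to order $k$ along the orbit $S=Q\backslash QA$. Then $\mu$ induces a nonzero equivariant functional on local sections of the homogeneous bundle over $S$ with fiber $\sigma_\nu\otimes\mathrm{Sym}^k(\mathfrak c)$, where $\mathfrak c$ is the complexified conormal space. The group $V\cap Q$ is unipotent and normal in $A\cap Q$. Passing to a subquotient, we may therefore replace $\mathrm{Sym}^k(\mathfrak c)$ by a finite-dimensional representation $\tau$ of $A\cap Q$ which is trivial on $V\cap Q$.

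Compose the functional with the surjection from $C_c^\infty(\Omega',\sigma\otimes\tau)$ to sections given by integration over $A\cap Q$, and take a nonzero coordinate $T$ with respect to a basis of $\tau$. Let $\ell_Y$ and $r_Y$ denote differentiation along $\exp(sY)h$ and $h\exp(sY)$. Then $T\ell_Y=T\sigma(Y)$ for $Y\in\mathfrak e\cap\fq$, and $Tr_Y=\chi(Y)T$ for $Y\in\mathfrak e$. Since $\mathfrak e$ is $A$-stable, we can write $\Ad(h^{-1})Y=\sum c_i(h)W_i$ in a basis $(W_i)$ of $\mathfrak e$. The function $\sum r_{W_i}c_i$ is the trace of a nilpotent operator, so it vanishes. Thus $\ell_Y\Phi=\sum r_{W_i}(c_i\Phi)$, and \eqref{eq:bruhat} follows.
\end{proof}

\subsection{Supports}\label{ssec:supports}
By the Bruhat decomposition, $P$ has finitely many orbits on $Q\backslash G$. Each point lies in $yV$ for a $\gamma$-fixed point $y$. The set $yV$ is closed in $yP$, since it is a fiber of the projection $yP\to yG_0$.

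\begin{proposition}\label{prop:support}
Let $\Omega\subset Q\backslash G$ be open and $V$-stable, and let $\mu$ be an $(N,\psi_f)$-equivariant functional on the sections with compact support in $\Omega$.
\begin{enumerate}
\item If $\supp\mu$ is contained in a $P$-orbit $S$, then $\supp\mu\subset\cX V$.
\item If $\supp\mu\subset xV$ with $x\in\cX$, and $N$ is the group attached to $x$, then $\supp\mu\subset xN$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) we only use equivariance under $N_0$, which is preserved by translations from $V$. So it suffices to show that a $\gamma$-fixed point $y\in(S\cap\Omega)\setminus\cX$ is not in $\supp\mu$. Move $y$ to the base point, so that $f\notin\cV+\fu$.

Let $F$ be $p$-adic. Near $y$, the orbit $S$ coincides with $y\exp\bu_{\ge0}$. For a small graded lattice $\Gamma\subset\bu$, the compact open set $B=y\exp\Gamma$ lies in $\Omega\setminus\cX$, and $B\cap S=y\exp\Gamma_{\ge0}$. In particular $(B\cap S)t^{-m}\subset B$ for $m\ge0$. Let $\varphi$ be supported in $B$. For large $m$, the restriction of $e_m\varphi$ to $S$ is supported in
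\[
(B\cap S)C_m\subset B(K_m\cap N_0)t^m=Bt^m .
\]
By Lemma~\ref{lem:concentration} this restriction vanishes. Hence $\mu(\varphi)=\mu(e_m\varphi)=0$.

Let $F=\bR$. By Lemma~\ref{lem:bruhat} with $A=P$, we need a function which is nonzero at $1$ and annihilates the solutions of \eqref{eq:bruhat}. If $f\notin\fq$, there is $Y\in\fu_2$ with $\chi(Y)\ne0$. As $\sigma(Y)=0$, the function $c_Y$ will do. Otherwise $f_L\notin\cV$, and we argue as Matumoto \cite{Mat87}. There is a polynomial $q\in\gr\Ann\sigma$, homogeneous of some degree $k$ and of some weight, with $q(f_L)\ne0$. Since $f_L\in\fl_{-2}$, the weight is $2k$. Lift $q$ to $\tilde q\in\Ann\sigma$ of order $k$ and weight $2k$, and order its monomials by decreasing weight. Each monomial either starts with an element $Y$ of $\fl_{\ge3}$, for which $c_Y=0$, or is a product of $k$ elements of $\fl_2$. By \eqref{eq:bruhat}, $0=T(\sigma(\tilde q)\Phi)=T(c\,\Phi)$ for a smooth function $c$ with $c(1)=q(f_L)\ne0$. This proves (1).

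For (2), let $x$ be the base point. The $N$-orbits in $xV$ are represented by the points $x\exp Z$, $Z\in\bu_1$. For $Y\in\fn$,
\[
\ip{f}{\Ad(\exp(-Z))Y}=\ip{f}{Y}-\omega(Z,Y).
\]
Recall that $\omega$ pairs $\bu_1$ perfectly with $\fr_1=\fz_1\oplus\fu_1$.

Let $F=\bR$ and $x\exp Z\in\supp\mu$. Apply Lemma~\ref{lem:bruhat} with $A=V$. Here $c_W=\chi(W)$ is constant for $W\in\fl_{\ge2}$, so every solution $T$ of \eqref{eq:bruhat} is annihilated by $\sigma(\mathcal I)$. Let $Y$ belong to $\fu_1$, or to the basis of Lemma~\ref{lem:radical}(1). Then $T(c_Y^k\Phi)=T(\sigma(Y)^k\Phi)=0$ for large $k$, whence $c_Y(\exp Z)=0$. Thus $\omega(Z,\fr_1)=0$ and $Z=0$.

Let $F$ be $p$-adic. By Frobenius reciprocity, a nonzero equivariant functional on the $N$-orbit of $x\exp Z$ gives a nonzero functional on $\sigma$ which transforms under $N\cap Q$ by $\exp Y\mapsto\psi(\ip{f}{Y}-\omega(Z,Y))$. Then $\omega(Z,\fu_1)=0$ because $U$ acts trivially, and $\omega(Z,\fz_1)=0$ by Lemma~\ref{lem:radical}(2). So $Z=0$. The assertion follows from the localization principle \cite[\S1.4]{Ber84} for the map $xV\to\bu_1$.
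\end{proof}

\subsection{The theorem}\label{ssec:heredity}
For $x\in\cX$, let $\cD_x(\nu)$ be the space of $(N,\psi_f)$-equivariant functionals supported on $xN$, defined on the compactly supported sections over an $N$-stable open set in which $xN$ is closed. This space does not depend on the open set.

\begin{lemma}\label{lem:local}
If $F$ is $p$-adic, $\cD_x(\nu)$ consists of the integrals \eqref{eq:J} with $\lambda\in\Wh_x(\sigma)$. If $F=\bR$, it is the union of the spaces $\Wh(E(M)(\nu))$ over the small modules $M$.
\end{lemma}

\begin{proof}
The first assertion is Frobenius reciprocity. Let $F=\bR$. Theorem~\ref{thm:real} gives one inclusion. Conversely, let $\mu\in\cD_x(\nu)$. Since $xN$ is closed in the open cell, we can view $\mu$ as a functional on $C_c^\infty(\bu,\sigma)$. There is a polynomial $N^-$-equivariant isomorphism $\bU\cong\bR^a\times N^-$, under which $\mu$ is supported on $\{0\}\times N^-$. By equivariance, $\mu$ is a finite sum of integrals of transversal derivatives against $\psi_f^{-1}$. Hence $\mu=\sum T_{\lambda_i}D_i$, where $\lambda_i\in\sigma'$ and the $D_i$ are distinct monomials $z^\alpha\partial_y^\beta$.

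For $Y\in\fn_L$, \eqref{eq:action} reads $\pi_\nu(Y)=\sigma(Y)+\xi_Y$, where $\xi_Y$ is a linear vector field. It is tangent to $N^-$ and annihilates $\psi_f$ there. As in the proof of Lemma~\ref{lem:degrees}, $\xi_Y$ strictly lowers the degree of the monomials. The equation $\mu Y'=0$ thus expresses $\lambda_iY'$ as a combination of the $\lambda_j$ with $\deg D_j>\deg D_i$. Therefore the $\lambda_i$ generate a small module.
\end{proof}

\begin{theorem}\label{thm:heredity}
Assume \eqref{eq:H} and let $\nu\in\fa_\bC^*$.
\begin{enumerate}
\item The map $(\lambda_x)\mapsto\sum_{x\in\cX}J_x(\nu,\lambda_x)$ from $\bigoplus_x\Wh_x(\sigma)$ to $\Wh(I(\nu))$ is injective.
\item It is bijective if $F$ is $p$-adic, or $\sigma$ is a character, or the grading of $\fl$ is good for $f_x$ for each $x\in\cX$.
\item Every element of $\Wh(I(\nu))$ is the value at $\nu$ of an entire family of generalized Whittaker functionals.
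\item If $\sigma$ is finite-dimensional, then $\dim\Wh(I(\nu))=|\cX|\dim\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Number the $P$-orbits $S_1,\dots,S_l$ so that each $\Omega_i=S_1\cup\dots\cup S_i$ is open. Let $W^i\subset\Wh(I(\nu))$ be the subspace of functionals vanishing on $\Omega_i$, with $W^0=\Wh(I(\nu))$. By \S~\ref{ssec:whittaker} it does not depend on the Lagrangian. For $x\in\cX\cap S_i$, let $\Omega_x$ be the complement in $\Omega_i$ of the sets $x'V$, where $x'\in\cX\cap S_i$ and $x'\ne x$. It is open and $V$-stable.

Let $\mu\in W^{i-1}$. Realize it using the Lagrangian attached to $x$, and restrict it to $\Omega_x$. By Proposition~\ref{prop:support} the result lies in $\cD_x(\nu)$, and we obtain an exact sequence
\begin{equation}\label{eq:exact}
0\to W^i\to W^{i-1}\to\bigoplus_{x\in\cX\cap S_i}\cD_x(\nu).
\end{equation}
By Lemma~\ref{lem:local} and Theorems~\ref{thm:padic} and \ref{thm:real}, every element of $\cD_x(\nu)$ is the restriction of a member of an entire family supported on the closure of $xN$. (For $F=\bR$ we first lift it to $\Wh(E_R)$, using Proposition~\ref{prop:finite}.) This closure meets neither $\Omega_{i-1}$ nor the sets $\Omega_{x'}$ for the other points $x'\in\cX\cap S_i$. Hence the last map of \eqref{eq:exact} is surjective, and (3) follows by descending induction on $i$.

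The functional $J_x(\nu,\lambda)$ lies in $W^{i-1}$. Its image in \eqref{eq:exact} lies in the summand $\cD_x(\nu)$, and determines $\lambda$. This proves (1). In the cases listed in (2), the map $\Wh_x(\sigma)\to\cD_x(\nu)$ is surjective by Lemma~\ref{lem:local} and Proposition~\ref{prop:finite}, which proves (2).

For (4) we need $\dim\cD_x(\nu)=\dim\sigma$. For $F=\bR$ this is Proposition~\ref{prop:finite}(1). For $p$-adic $F$ we have $f_x=0$ and $\sigma$ is trivial on unipotent subgroups, so $\Wh_x(\sigma)=\sigma'$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Degenerate principal series}\label{ssec:degenerate}
Let $\sigma$ be finite-dimensional, so that $\cV=0$. An element $f\in\fu$ is Richardson if $[\fq,f]=\fu$. Such elements exist for every $Q$, and their orbits have dimension $2\dim U$. Thus \eqref{eq:H} holds, and $\cX$ is the set of $G$-conjugates of $Q$ whose nilradical contains $f$.

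\begin{corollary}\label{cor:degenerate}
Let $Q$ be any parabolic subgroup, let $f\in\fu$ be Richardson, and fix a good grading for $f$. Then all the integrals $J_x(\nu,\lambda)$ are entire, and $\dim\Wh(I(\nu))=|\cX|\dim\sigma$ for every $\nu$.

Suppose in addition that $\exp Y\mapsto\psi(\ip{f}{Y})$ is a character of $\bU$, as is possible when $Q$ is nice. Then the $\sigma$-valued integral
\[
\int_{\bU}\varphi_\nu(n)\,\psi_f^{-1}(n)\,dn
\]
continues to an entire function of $\nu$. For each $\nu$, its coordinates span $\Hom_{\bU}(I(\nu),\psi_f)$ if and only if $|\cX|=1$.
\end{corollary}

\begin{proof}
The first part follows from Theorems~\ref{thm:padic}, \ref{thm:real} and \ref{thm:heredity}(4). For the second, take the grading with $\fg_0=\fl$ and $\fg_{>0}=\bu$ in which $\fg_2$ generates $\bu$. Since $f$ is orthogonal to $[\bu,\bu]$, it lies in $\fg_{-2}$. By duality, $[\fq,f]=\fu$ implies $\fg^f\cap\bu=0$, so the grading is good. At the base point $N=\bU$ and $\Wh_x(\sigma)=\sigma'$. Now use the first part and Theorem~\ref{thm:heredity}(1).
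\end{proof}

If the moment map is birational, then $|\cX|=1$. For real algebraic groups we then recover the continuation and multiplicity one theorems of \cite{Wal06}.

\begin{example}\label{ex:klingen}
Let $G=\Sp(W)$ with $\dim W\ge4$, and identify $\fg$ with $\mathrm{Sym}^2W$. Let $Q$ be the stabilizer of a line $Fv$, so that $\fu=v\cdot v^\perp$. For $w\in v^\perp\setminus Fv$, the element $f=v\cdot w$ is Richardson, and for a suitable $L$ it defines a character of the Heisenberg group $\bU$. By unique factorization, $\cX$ consists of the two lines $Fv$ and $Fw$. Let $\sigma$ be a character. Then $\Wh(I(\nu))$ is two-dimensional for all $\nu$, with a basis consisting of two entire Jacquet integrals. The one attached to $Fw$ vanishes on the open cell.
\end{example}

\subsection{Integrals of type $(k,c)$}\label{ssec:kc}
Let $G=\GL_{kc}$, viewed as a group of $k\times k$ matrices with $c\times c$ blocks. Let $f$ have identity blocks on the first subdiagonal and zeros elsewhere, and give the block $(i,j)$ the weight $2(j-i)$. Then $f$ has Jordan type $(k^c)$, and $N$ is the block upper unitriangular group. Let $k=k_1+\dots+k_r$, and let $Q$ be the block lower triangular parabolic subgroup with $L=\prod_i\GL_{k_ic}$.

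\begin{corollary}\label{cor:kc}
Assume that $\cV$ is the closure of the product of the orbits $(k_i^c)$. Then the integral \eqref{eq:J} is entire, and for every $\nu$ it defines an isomorphism
\[
\Hom_{N\cap L}(\sigma,\psi_f)\to\Hom_N(I(\nu),\psi_f).
\]
\end{corollary}

\begin{proof}
The orbit $(k^c)$ has dimension $k^2c^2-kc^2$, so \eqref{eq:H} holds with equality. The base point belongs to $\cX$, and the grading of $\fl$ is that of an $\mathfrak{sl}_2$-triple for $f_L$. The variety $\cV+\fu$ is irreducible, so by the proof of Lemma~\ref{lem:finite}, $\cX(\overline F)$ is a single finite orbit of the centralizer of $f$. This centralizer is connected, hence $|\cX|=1$. Apply Theorems~\ref{thm:padic}, \ref{thm:real} and \ref{thm:heredity}(2).
\end{proof}

For representations of Speh type these integrals were studied in \cite[\S3.1]{CFGK23}. When $F$ is $p$-adic and $\sigma$ is a tensor product of $(k_i,c)$ representations, Kaplan \cite[\S10.2]{Kap26} proved that \eqref{eq:J} converges absolutely in a cone. By Remark~\ref{rem:stable}, the family of Corollary~\ref{cor:kc} is the continuation of that convergent integral.

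\end{document}
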